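\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\zb}{\bar\zeta}
\newcommand{\as}{\alpha_s}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\du}{\int\frac{d^2u}{\pi}}

\begin{document}

\title{The NLO photon--quarkonium impact factor at nonzero momentum transfer for vector meson + jet photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BFKL predictions for the photoproduction of a vector meson and a jet separated by a rapidity gap rely on the leading order photon--meson impact factor. We derive its complete next-to-leading order (NLO) correction for a non-relativistic meson, at arbitrary momentum transfer $t$, with the exact dependence on the meson mass $M$ and for all three meson helicities. The result is a set of convergent integrals of elementary functions. Two helicity flip amplitudes that vanish at leading order appear at NLO. At large $|t|$ the longitudinal one is of order $\as\sqrt{|t|}/M$ relative to the leading order amplitude, and we obtain the coefficient in closed form for two-gluon exchange and for the leading BFKL eigenfunction. The NLO correction therefore changes the polarization of the meson and the power of $t$ in the cross section, and cannot be absorbed into a fitted normalization.
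\end{abstract}

\maketitle

\section{Introduction}

When the collision energy is much larger than the hard scale of a process, the QCD perturbative series is dominated by logarithms of the energy, which are resummed by the BFKL equation \cite{bfkl}. The amplitude is then a convolution of a universal gluon ladder with two process dependent impact factors. A prediction beyond the leading logarithms needs both ingredients at next-to-leading order (NLO). The NLO kernel is known in the forward \cite{nlo} and non-forward \cite{ff} cases. For processes with a rapidity gap and a large momentum transfer \cite{mt}, the NLO jet vertex is also available \cite{jet}.

The photoproduction of a vector meson and a jet separated by a gap is such a process, and it is accessible in ultraperipheral collisions at the LHC \cite{upc}. Recently, Bulh\~oes, Gon\c{c}alves and Sauter \cite{source} estimated its cross section with an NLO characteristic function and the leading order (LO) non-relativistic impact factor of Refs.~\cite{ryskin,bflw}. They expected the NLO corrections to the impact factors to affect the normalization, which they fitted to HERA data, and left the full NLO calculation open.

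Several related NLO results exist. For a light longitudinal meson the impact factor is known in forward \cite{ikp} and general \cite{bgisw} kinematics. For heavy quarks, the light-front wave function of the photon was computed by Beuf, Lappi and Paatelainen \cite{blp}, and that of the quarkonium by Escobedo and Lappi \cite{el}. The work closest to ours is that of M\"antysaari and Penttala \cite{mp}, who combined these wave functions into the NLO dipole amplitude for heavy vector mesons. They restricted the calculation to $t=0$ and to equal photon and meson helicities. Relativistic corrections to the impact factor for exclusive photoproduction were studied in Ref.~\cite{nefedov}, and NLO impact factors for inclusive quarkonium production in Ref.~\cite{flnsw}.

Here we remove both restrictions of Ref.~\cite{mp} for a real photon. We use the same light-front method, but work in momentum space and rederive the required wave function components in a compact form. The main result is the full NLO impact factor, Eqs.~(\ref{H}), (\ref{main1}) and (\ref{main2}). To our knowledge, neither this non-forward impact factor nor its helicity flip components have been given before. At LO a helicity flip requires Fermi motion of the quarks \cite{knz,efmp}. We show that at NLO it occurs in the strict non-relativistic limit, and that it gives the leading power at large $|t|$, Eq.~(\ref{ratio}).

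\section{Formalism}

We start from the factorized cross section for $h_1h_2\to h_1\otimes V\otimes JX$ used in Ref.~\cite{source}, where $\otimes$ denotes a gap:
\begin{equation}
\frac{d\sigma}{dy_V\,dy_J\,d|t|}=x_1\gamma^{h_1}(x_1)\,x_2f^{h_2}_{eff}(x_2,\mu_F^2)\,\frac{d\hat\sigma}{d|t|}\,.
\end{equation}
Here $\gamma^{h_1}$ is the photon flux and $f_{eff}=\frac{81}{16}g+\sum_f(q_f+\bar q_f)$. By parity it is enough to consider a photon of helicity $+1$. Summing over the meson helicity $\lambda=+,0,-$, we write
\begin{equation}
\frac{d\hat\sigma}{d|t|}=\frac{16\pi}{81t^4}\sum_\lambda|\mathcal F_\lambda|^2,\qquad
\mathcal F_\lambda=\int d^2k\;\mathcal I_\lambda(k,q)\,F(k,q)\,.
\label{amp}
\end{equation}
The two reggeized gluons carry transverse momenta $k$ and $q-k$, with $|q|^2=|t|$. The function $F$ contains their propagators, the ladder and the parton vertex, and is symmetric under $k\to q-k$. We treat transverse vectors as complex numbers, $k=k_x+ik_y$, and define
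\begin{equation}
a=2k-q,\qquad \Delta g=g|_{a=q}-g(a),\qquad \varphi(a)=\frac{2M}{|a|^2+M^2}\,.
\end{equation}
In this notation the LO impact factor \cite{ryskin,bflw} conserves helicity and reads
\begin{equation}
\mathcal I^{LO}=\frac{\mathcal C\as}{M}\,\Delta\varphi\,,\qquad \mathcal C^2=\frac{3\Gamma_{ee}M^3}{\alpha_{em}}\,.
\end{equation}
We work at leading order in the quark velocity and set $M=2m$, where $m$ is the pole mass.

Beyond LO we define the impact factor as the coefficient of the linearized dipole operator, as in Ref.~\cite{bc}. Let $S_{ij}$ be the dipole $S$-matrix for the transverse positions $\rho_i$ and $\rho_j$. In the BFKL regime its component with momentum transfer $q$ is
\begin{equation}
S_{ij}-1\propto\int d^2k\,F(k,q)\left[e^{ik\cdot\rho_i+i(q-k)\cdot\rho_j}-\tfrac12e^{iq\cdot\rho_i}-\tfrac12e^{iq\cdot\rho_j}\right].
\end{equation}
We label the quark, antiquark and gluon by 1, 2 and 3. A $q\bar q$ state scatters with $S_{12}-1$, and a $q\bar qg$ state with
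\begin{equation}
\frac{N_c}{2}S_{13}S_{32}-\frac{S_{12}}{2N_c}-C_F\;\to\;\frac{N_c}{2}(S_{13}-1)+\frac{N_c}{2}(S_{32}-1)-\frac{S_{12}-1}{2N_c}\,.
\label{color}
\end{equation}
It follows that $\mathcal I_\lambda=(\mathcal C\as/M)\,\Delta\Phi_\lambda$. The function $\Phi_\lambda$ is the part even in $a$ of the photon--meson overlap in which two partons receive the momenta $k$ and $q-k$. Gluons with a fraction $z_3<\delta/2$ of the photon's plus momentum are assigned to $F$, and we drop terms that vanish as $\delta\to0$.

We compute the overlap in light-front perturbation theory \cite{lf}, with the measure $dz\,d^2k/(2\pi)^2$. A $q\bar q$ spin state is a $2\times2$ matrix whose rows are $(\uparrow\downarrow,\uparrow\uparrow)$ and $(\downarrow\downarrow,\downarrow\uparrow)$. With a choice of phases, the meson states are
\begin{equation}
\Pi_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\Pi_0=\frac1{\sqrt2}\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
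\Pi_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
The two-component quark Hamiltonian is $\Omega^\dagger(1/p^+)\Omega$ plus the coupling to $A^-$. Here $\Omega=\left(\begin{smallmatrix}\pi&m\\-m&\pi^\dagger\end{smallmatrix}\right)$, and $\pi$ is the complex covariant transverse momentum. The emission of a gluon of helicity $\sigma=\pm$ then has the vertex $\sqrt{2\as/z_3}\,t^c\,\Gamma_\sigma$, with
\begin{equation}
\Gamma_+=\begin{pmatrix}v_3^*-v_{out}^*&0\\ \mu_{in}-\mu_{out}&v_3^*-v_{in}^*\end{pmatrix},\qquad
\Gamma_-=\begin{pmatrix}v_3-v_{in}&\mu_{out}-\mu_{in}\\0&v_3-v_{out}\end{pmatrix},
\label{vertex}
\end{equation}
where $v=k/z$ and $\mu=m/z$ for each parton. The labels $in$ and $out$ follow the fermion line, on which an antiquark has momentum $(-z,-k)$. Emission from the quark multiplies the spin matrix from the left. Emission from the antiquark multiplies it from the right, with a minus sign.

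The photon vertex is $\Gamma_-$ with $v_3=0$, up to an overall factor that we remove. The instantaneous vertex $\gamma\to q\bar qg$ exists only for $\sigma=+$, where its spin matrix is $\mathrm{diag}[-1/(1-z_1),\,1/(1-z_2)]$. Instantaneous gluon exchange gives $-4\as C_F/z_3^2$. Charge conjugation exchanges the two partons and the two diagonal entries of the spin matrix, so it leaves each $\Pi_\lambda$ invariant. We therefore compute one diagram of each conjugate pair, double it, and take the part even in $a$.

Let $\zb=1-\zeta$. For a quark with $z_1=\zb/2$ and $k_1=-h/2$, the LO photon wave function is $P_\zeta(h)/B$, where
\begin{equation}
P_\zeta(h)=\begin{pmatrix}-\zb h&2M\\0&(1+\zeta)h\end{pmatrix},\qquad B=|h|^2+M^2 .
\end{equation}
The LO meson sets $\zeta=0$ and $h=a$, which gives $\Phi_\lambda=\delta_{\lambda+}\varphi(a)$, as required. At NLO there are three contributions: a gluon that crosses the target, a gluon exchanged inside the meson, and a loop inside the photon.

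Consider first a gluon that crosses the target and is absorbed by the quark. Before the scattering we set
\begin{gather}
(z_1,z_2,z_3)=\tfrac12(\zb,1,\zeta),\qquad (k_1,k_2,k_3)=\tfrac12(-h,\,b,\,u-\zeta b),\nonumber\\
h=u+\zb b,\qquad n=u-2\zeta b,\nonumber\\
A=|b|^2+M^2,\qquad D_0=|u|^2+\zeta^2M^2,\qquad D=D_0+2\zeta\zb A .
\label{kin}
\end{gather}
The energy of the $q\bar qg$ state is $D/(2\zeta\zb)$. The energy of the preceding $q\bar q$ state is $A$ if the quark emits the gluon, and $B/(1-\zeta^2)$ if the antiquark does. The corresponding vertices (\ref{vertex}) are $G_\sigma(u;\zeta)/(\zeta\zb)$ and $G_\sigma(n;-\zeta)/[\zeta(1+\zeta)]$, with
\begin{equation}
G_+(u;\zeta)=\begin{pmatrix}u^*&0\\-\zeta^2M&(1-\zeta)u^*\end{pmatrix},\qquad
G_-(u;\zeta)=\begin{pmatrix}(1-\zeta)u&\zeta^2M\\0&u\end{pmatrix}.
\end{equation}
The $q\bar qg$ wave function of the photon is thus $-\sqrt{2\as/z_3}\,t^c\,2\zeta\zb\,T_\sigma/D$, where
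\begin{equation}
T_\sigma=\frac{G_\sigma(u;\zeta)P_0(b)}{\zeta\zb A}-\frac{P_\zeta(h)G_\sigma(n;-\zeta)}{\zeta(1+\zeta)B}
+\delta_{\sigma+}\begin{pmatrix}\frac{2}{1+\zeta}&0\\0&-2\end{pmatrix}.
\end{equation}

Suppose that parton $i$ receives the momentum $\kappa_i$ from the target. The antiquark must end with momentum $q/2$, and the quark--gluon relative momentum becomes $u'/2$. Hence
\begin{equation}
b=q-2\kappa_2,\qquad u'=u-u_0,\qquad u_0=2(\zeta\kappa_1-\zb\kappa_3).
\label{kicks}
\end{equation}
The $q\bar qg$ wave function of the meson is $-\sqrt{2\as/z_3}\,t^c\,2G_\sigma(u';\zeta)\Pi_\lambda/D'$, with $D'=|u'|^2+\zeta^2M^2$. Apart from the color factor (\ref{color}), the doubled overlap is
\begin{equation}
\frac{\as}{\pi}\int_\delta^1d\zeta\du\,\frac{\zb\,\mathcal M_\lambda}{DD'}\,,\qquad
\mathcal M_\lambda=\sum_\sigma\tr\left[\Pi_\lambda^\dagger\,G_\sigma^\dagger(u';\zeta)\,T_\sigma\right].
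\label{real}
\end{equation}
We multiply the matrices and use $n=h-(1+\zeta)b$ and $|h|^2=B-M^2$. All factors $1/(1+\zeta)$ cancel, leaving
\begin{align}
\frac{\mathcal M_+}{M}={}&\frac{2u^*u'+2\zb^2uu'^*+2\zeta^4M^2-\zeta^2\zb\,bu_0^*}{\zeta\zb A}+2\zeta^2\nonumber\\
&-\frac{2n^*u'-\zeta^2(1+\zeta)hn^*+\zb u'^*[(1+\zb^2)h-2b]}{\zeta B}\,,\label{Mp}\\
\sqrt2\,\mathcal M_0={}&\frac{(2-\zeta)\,b\,(u^*u_0-uu_0^*)+2\zeta\zb M^2u_0}{\zb A}+(3\zeta-2)u'\nonumber\\
&+\frac{u'[(2-\zeta)M^2+\zb(2+\zeta)hb^*]-(2-\zeta)hnu'^*-2\zeta M^2[(1-\zeta\zb)h-b]}{B}\,,\label{M0}\\
\frac{\mathcal M_-}{M}={}&\zeta\left[\frac{\zb\,h\,(u'+n)}{B}-\frac{b\,u_0}{A}\right].\label{Mm}
\end{align}

Next we consider the $q\bar q$ component of the meson, following the matching procedure of Ref.~\cite{el}. Its LO term is multiplied by the quark renormalization constant
\begin{equation}
Z=1-\frac{\as C_F}{2\pi}\int_\delta^1\frac{d\zeta}{\zeta}\du\,\frac{R}{D_0^2}\,,\qquad R=(1+\zb^2)|u|^2+\zeta^4M^2 ,
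\label{Z}
\end{equation}
which we regulate by $|u|<\Lambda$. Gluon exchange generates a component with $z_1=\zb/2$ and relative momentum $-u/2$. Its two energy denominators are $D_0/(2\zeta\zb)$ and $D_0/(1-\zeta^2)$. Including the instantaneous gluon, this component equals $8\as C_F\zb\,W_\lambda/(\zeta^2D_0)$, with
\begin{equation}
W_\lambda=2(1+\zeta)\Pi_\lambda-\frac1{D_0}\sum_\sigma G_\sigma(u;\zeta)\,\Pi_\lambda\,G^\dagger_\sigma(u;-\zeta)\,.
\end{equation}
Explicitly,
\begin{gather}
W_+=2\zeta\Pi_++\frac{\zeta^2M}{D_0}P_\zeta(u),\qquad
W_-=2\zeta\Pi_-+\frac{\zeta^2M}{D_0}\begin{pmatrix}-(1+\zeta)u^*&0\\2M&\zb u^*\end{pmatrix},\nonumber\\
W_0=\left[\zeta(2+\zeta)+\frac{2\zeta^2(1-\zeta^2)M^2}{D_0}\right]\Pi_0 .
\label{W}
\end{gather}
If the quark receives the momentum $k$, the photon wave function is evaluated at $h=u+c$, with $c=a+\zeta q$. The doubled overlap is $(\as C_F/2\pi)\int d\zeta\,X_\lambda(c)$. Taking $\tr[W_\lambda^\dagger P_\zeta(h)]$, we find
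\begin{align}
X_+(c)&=2M\zb\du\,\frac{1}{D_0B}\left[\frac2\zeta+\frac{2M^2+(1+\zeta^2)u^*h}{D_0}\right],\nonumber\\
X_0(c)&=\sqrt2\,\zb\du\,\frac{h}{D_0B}\left[2+\zeta+\frac{2\zeta(1-\zeta^2)M^2}{D_0}\right],\nonumber\\
X_-(c)&=2M\zb(1-\zeta^2)\du\,\frac{u\,h}{D_0^2B}\,,\qquad\qquad h=u+c .
\label{X}
\end{align}

The leptonic decay amplitude is the integral of the $\lambda=0$ wave function. By Eqs.~(\ref{Z}) and (\ref{W}), its relative correction is
\begin{equation}
\frac{\as C_F}{2\pi}\int_\delta^1d\zeta\left[(1-2\zeta)\ln\frac{\Lambda^2}{\zeta^2M^2}+\frac{2\zb}{\zeta}+\frac{2\zb(1-\zeta^2)}{\zeta^2}\right]
=\frac{\as C_F}{2\pi}\left(\frac2\delta-4\right).
\label{decay}
\end{equation}
The term $2/\delta$ is the Coulomb singularity. Since $\mathcal C$ is defined by the physical width, the correction (\ref{decay}) must be divided out of the overlap.

Finally, we need the one-loop $q\bar q$ wave function of the photon at $z_1=1/2$ and $b=a$. Let $f_\lambda$ be its projection on $\Pi_\lambda$. The light-front Schr\"odinger equation gives $Af_\lambda$ by reabsorbing the gluon of the $q\bar qg$ state. The absorption vertex is $G_\sigma^\dagger(u;\zeta)/(\zeta\zb)$, so the same numerators appear, now at $u_0=0$:
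\begin{equation}
Af_\lambda=\mathrm{const}\times\delta_{\lambda+}+\frac{\as C_F}{2\pi}\int_\delta^1\frac{d\zeta}{\zeta}\du\,\frac{\mathcal M_\lambda|_{u_0=0}}{D}\,.
\label{loop}
\end{equation}
The part even in $b$ is understood. The constant contains the LO vertex, the instantaneous gluon and the counterterm for the mass in the vertex. The counterterm for the kinetic mass replaces $1/D$ by $1/D-1/D_0$ in the first term of Eq.~(\ref{Mp}).

For $\lambda=0$ the integral is odd in $b$, so $f_0=0$. For $\lambda=+$, reflection about the direction of $b$ allows us to replace the numerator in the second line of Eq.~(\ref{Mp}) by its real part, which is
\begin{equation}
(4+3\zeta^2)D-\zeta(4+\zeta+2\zeta^2)B-\zeta\zb\left[(4+3\zeta+3\zeta^2)A-4\zeta M^2\right].
\end{equation}
After mass renormalization, $\mathcal M_+/(MD)$ then becomes
\begin{equation}
\frac{9\zeta-4}{D}-\frac{4+3\zeta^2}{\zeta B}+\frac{8\zeta^2\zb M^2}{DD_0}+\zb\,\frac{(4+3\zeta+3\zeta^2)A-4\zeta M^2}{BD}\,.
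\label{red}
\end{equation}
For $\lambda=-$ the numerator is $\mathcal M_-=2M\zeta\zb\,h(h-b)/B$. In both cases we combine $B$ and $D$ with the Feynman weight $(1-\xi)/\zb$ on $D$. This shifts $h$ by $(1-\xi)b$ and produces the squared mass $M^2d(\xi)$, where
\begin{equation}
d(\xi)=\xi^2+r(1-\xi)(\xi+\zeta),\qquad r=1+|a|^2/M^2 .
\end{equation}
The result is
\begin{equation}
f_\lambda=\delta_{\lambda+}\,\mathcal N\varphi(a)+\frac{\as C_F}{2\pi}\int_\delta^1d\zeta\,L_\lambda(a),
\label{f}
\end{equation}
with $L_0=0$ and
\begin{align}
L_+&=\frac{\varphi(a)}{2\zeta}\bigg\{\Big(4-9\zeta+\frac{4\zeta}{r}\Big)\ln\Big(1+\frac{2\zb r}{\zeta}\Big)-4\zb
+\left[(4+3\zeta+3\zeta^2)r-4\zeta\right]\int_\zeta^1\frac{d\xi}{d(\xi)}\bigg\},\nonumber\\
L_-&=-\varphi(a)\,\frac{a^2}{M^2}\int_\zeta^1d\xi\,\frac{\xi(1-\xi)}{d(\xi)}\,.
\label{L}
\end{align}
We have included the term $-4\zb$ so that the braces vanish at $r=0$. The constant $\mathcal N$ is therefore fixed by the residue at $A=0$.

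As in Ref.~\cite{blp}, we use Lorentz invariance of the on-shell vertex as the renormalization condition. The residue is $Z$ times this vertex. At $z_1=1/2$ the scalar vertex, which is the mass derivative of the Hamiltonian, equals $\left(\begin{smallmatrix}0&-2b^*\\2b&0\end{smallmatrix}\right)$. The Gordon identity, continued to $bb^*=-M^2$, gives
\begin{equation}
Af\big|_{A=0}=Z\left[F_1\begin{pmatrix}-b&2M\\0&b\end{pmatrix}+F_2\begin{pmatrix}-b&M\\-b^2/M&b\end{pmatrix}\right].
\label{shell}
\end{equation}
Here $F_1$ and $F_2=\as C_F/2\pi$ are the Dirac and Pauli form factors at zero virtuality.

The cut $\zeta>\delta$ is not gauge invariant, and it moves $F_1$ away from one. To find the shift, we give the gluon a mass $m_g=\epsilon M/2$ with $\epsilon\ll\delta$. This is allowed because the diagrams are Abelian, and it ensures $F_1=1$ when all $\zeta$ are included. The longitudinal gluon has the vertex $\Gamma=\sqrt2\,m_g/z_3$. With its contribution, the only change in Eq.~(\ref{red}) and in $R=(1+\zb^2)D_0-2\zeta^2\zb M^2$ that survives as $\epsilon\to0$ is the addition of $\zb\epsilon^2M^2$ to $D$ and $D_0$.

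In the slice $\zeta<\delta$, the term $-4/(\zeta B)$ of Eq.~(\ref{red}) cancels against the instantaneous gluon, and $-4/D$ cancels on dividing by $Z$. In units of $\as C_F/2\pi$, the slice contributes to $F_1$
\begin{equation}
\int_0^\delta d\zeta\du\left[\frac{2\zeta M^2}{D^2}-\frac{2M^2}{BD}\right]
=\int_0^\delta d\zeta\left[\frac{2\zeta}{\zeta^2+\epsilon^2}-\int_\zeta^1\frac{2\,d\xi}{\xi^2+\epsilon^2}\right]\to-2 .
\end{equation}
Removing it leaves $F_1=1+\as C_F/\pi$, and hence
\begin{equation}
\mathcal N=Z\left(F_1+\frac{F_2}{2}\right)=Z\left(1+\frac52\,\frac{\as C_F}{2\pi}\right).
\label{N}
\end{equation}

\section{Results}

We now add the three contributions. The photon and the meson each multiply the LO overlap by $Z$. Since $N_c-1/N_c=2C_F$, the term $Z^2-1$ can be included in Eq.~(\ref{real}) as a subtraction, up to an $a$-independent term that $\Delta$ removes. We therefore define
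\begin{equation}
J_\lambda(b,u_0)=\du\left[\frac{\zb\,\mathcal M_\lambda}{DD'}-\delta_{\lambda+}\,\varphi(b)\,\frac{R}{\zeta D_0^2}\right],
\label{J}
\end{equation}
with the variables of Eq.~(\ref{kin}) and $u'=u-u_0$. By Eqs.~(\ref{Mp})--(\ref{Mm}) the integrand falls at least as $|u|^{-3}$, so the ultraviolet divergences cancel at each $\zeta$.

The three terms of Eq.~(\ref{color}) correspond to $(\kappa_1,\kappa_2,\kappa_3)=(q-k,0,k)$, $(0,q-k,k)$ and $(k,q-k,0)$. With Eq.~(\ref{kicks}), the full NLO integrand is
\begin{align}
H_\lambda=\frac12\Big\{&C_F\left[L_\lambda(a)+X_\lambda(a+\zeta q)\right]+N_c\,J_\lambda\big(q,(2\zeta-1)q-a\big)\nonumber\\
&+N_c\,J_\lambda\big(a,-\zb(q+a)\big)-\frac1{N_c}J_\lambda\big(a,\zeta(q+a)\big)\Big\}+(a\to-a).
\label{H}
\end{align}
Using Eqs.~(\ref{decay}) and (\ref{N}), we obtain
\begin{equation}
\Delta\Phi_\lambda=\delta_{\lambda+}\,\Delta\varphi\left[1+\frac{\as C_F}{2\pi}\left(\frac{13}{2}-\frac2\delta\right)\right]+\frac{\as}{2\pi}\int_\delta^1d\zeta\,\Delta H_\lambda .
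\label{sum}
\end{equation}

It remains to isolate the singularities at $\zeta=0$. For $\lambda=-$ there are no non-integrable terms. For $\lambda=0$ the only one is $\sqrt2\,a\,\varphi(a)/(M\zeta)$ in $X_0$, which is odd in $a$ and drops out. For $\lambda=+$, omitting integrable terms and terms odd in $a$, we have
\begin{gather}
L_+\simeq\frac{\varphi(a)}{\zeta}\left[4\ln\frac r\zeta-2\right],\qquad
X_+\simeq\frac{2\varphi(a)}{\zeta^2}+\frac{\varphi(a)}{\zeta}\left[4\ln\frac r\zeta-2\right],\nonumber\\
J_+(b,u_0)\simeq\frac{j(b,u_0)}{\zeta}-\frac{\varphi(b)}{\zeta}\left[2\ln\frac{\Lambda^2}{\zeta^2M^2}-2\right],
\label{soft}
\end{gather}
where
\begin{equation}
j(b,u_0)=2\int_{|u|<\Lambda}\frac{d^2u}{\pi}\,\frac{\mathrm{Re}(u^*u')}{|u|^2|u'|^2}\left[\varphi(b)-\varphi(b+u)\right].
\end{equation}
In particular, $j(a,0)=2\varphi(a)[\ln(\Lambda^2/M^2)-2\ln r]$. When Eq.~(\ref{soft}) is inserted into Eq.~(\ref{H}), the terms in $\ln\zeta$, the constants and the $1/N_c$ part of the $1/\zeta$ pole all cancel. We are left with $\Delta H_+\simeq2C_F\Delta\varphi/\zeta^2+\Delta K/\zeta$, where
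\begin{equation}
K=\frac{N_c}{2}\left[j(q,-q-a)+j(a,-q-a)-j(a,0)\right]+(a\to-a).
\label{K}
\end{equation}
The difference $\Delta K$ is finite as $\Lambda\to\infty$. The $1/\zeta^2$ term cancels the Coulomb singularity in Eq.~(\ref{sum}). The NLO impact factor is therefore
\begin{align}
\mathcal I_+={}&\mathcal I^{LO}\left(1+\frac{9\as C_F}{4\pi}\right)\nonumber\\
&+\frac{\mathcal C\as^2}{2\pi M}\left\{\Delta K\ln\frac1\delta+\int_0^1d\zeta\;\Delta\!\left[H_+-\frac{2C_F\varphi}{\zeta^2}-\frac K\zeta\right]\right\},\label{main1}\\
\mathcal I_{0,-}={}&\frac{\mathcal C\as^2}{2\pi M}\int_0^1d\zeta\;\Delta H_{0,-}\,.\label{main2}
\end{align}
These expressions hold for any $\tau=|t|/M^2$. They vanish at $k=0$ and $k=q$, so they can be projected on the conformal eigenfunctions in the same way as the LO impact factor.

The calculation passes four checks against known results. First, $j$ is the overlap of the soft gluon field of the pair with that of the quark. The Fourier transform of $1/k$ is $i/(2\pi\rho)$, so in position space $(\as/2\pi)K$ is the LO overlap with $S_{12}-1$ replaced by
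\begin{equation}
\frac{\as N_c}{2\pi^2}\int d^2\rho_3\,\frac{|\rho_{12}|^2}{|\rho_{13}|^2|\rho_{23}|^2}\left(S_{13}+S_{32}-S_{12}-1\right).
\end{equation}
This is the non-forward BFKL kernel in dipole form. The dependence on $\delta$ thus cancels against the evolution of $F$.

Second, the finite part of Eq.~(\ref{decay}) gives the known factor $1-16\as/(3\pi)$ in the leptonic width \cite{width}. Third, at $r=0$ we have $\int_0^1d\zeta\int_\zeta^1d\xi\,(1-\xi)/\xi=1/2$. The function $L_-$, which involves no counterterm, therefore reproduces the lower left entry of Eq.~(\ref{shell}) with Schwinger's value of $F_2$.

Fourth, for $r\to\infty$, Eqs.~(\ref{Z}), (\ref{f}), (\ref{L}) and (\ref{N}) give
\begin{equation}
\frac{f_+}{\varphi}\to1+\frac{\as C_F}{2\pi}\left[\Big(\frac32+2\ln\delta\Big)\ln\frac{\Lambda^2}{M^2r^2}-2\ln2\,\ln r+3-\frac{\pi^2}{3}-\ln^22\right].
\end{equation}
The same expression follows from Eqs.~(12) and (13) of Ref.~\cite{blp} at $Q^2=0$ and $z=1/2$, in the four-dimensional helicity scheme, when the $\overline{\rm MS}$ pole plus $\ln(\mu^2/m^2)$ is identified with $\ln(\Lambda^2/M^2)$. The agreement of the constant confirms Eq.~(\ref{N}) independently.

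We now turn to $\tau\gg1$, taking $q$ real and positive and $w=a/q$ fixed. The transverse overlaps $\Phi_\pm$ require a mass insertion and are of order $M/q^2$, up to logarithms. The longitudinal overlap is of order $1/q$. In $X_0$, the angular average of $1/(u+c)^*$ is $\theta(|c|-|u|)/c^*$, so
\begin{equation}
X_0(c)\to\frac{\sqrt2\,\zb}{c^*}\left[(2+\zeta)\ln\frac{|c|^2}{\zeta^2M^2}+\frac{2(1-\zeta^2)}{\zeta}\right].
\label{Xlim}
\end{equation}
This logarithm is the one generated by the evolution of the quarkonium distribution amplitude \cite{lcda}. The integrand of $\sqrt2\,J_0$ has the massless limit
\begin{equation}
\frac1{b^*}\left[\frac{2-\zeta}{u'h^*}-\frac{(u^*+2\zb b^*)[(2-\zeta)u^*-2\zeta\zb b^*]}{D\,u'^*h^*}\right].
\end{equation}
We take partial fractions in $u^*$ and use the same angular average. With $\eta=u_0/b$, this gives
\begin{align}
\sqrt2\,b^*J_0\to{}&(2-\zeta)\ln\frac{2\zeta\zb}{|\eta+\zb|^2}-\frac{\zb(2+\zeta)}{\eta^*+\zb}\ln\frac{1+\zeta}{2\zeta}\nonumber\\
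&+\frac{(\eta^*+2\zb)[(2-\zeta)\eta^*-2\zeta\zb]}{\eta^*(\eta^*+\zb)}\ln\left(1+\frac{|\eta|^2}{2\zeta\zb}\right).
\label{Jlim}
\end{align}
Equations (\ref{H}), (\ref{Xlim}) and (\ref{Jlim}) give the entire leading power of the NLO impact factor as a single integral of logarithms.

The limiting functions have only integrable singularities in $w$. The disc $|a|\lesssim M$, where $\Phi_0$ is of order $1/M$ up to logarithms, gives a power suppressed contribution to $\mathcal F_0$. The term proportional to $\ln\tau$ in $\mathcal F_0$ therefore comes only from Eq.~(\ref{Xlim}).

To evaluate it, write $F=\partial_w\partial_{w^*}U$ for $w\ne\pm1$. In the two cases below, $U$ is invariant under $w\to-w$ and $w\to w^*$, vanishes at infinity, and has only logarithmic singularities at $w=\pm1$. Let $g$ be the even part of $1/(w^*+\zeta)$. An integration by parts, with $\partial_w(1/w^*)=\pi\delta^2(w)$, gives
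\begin{equation}
\int\frac{d^2w}{\pi}\,F(w)\,[g(w)-g(1)]=\frac12\,U'(\zeta),
\end{equation}
where the derivative is taken along the real axis. The same integral with $\varphi$ in place of $g$ is dominated by small $w$ and equals $(2M/q^2)[F(0)\ln\tau+O(1)]$. The logarithms cancel in the ratio, and we obtain
\begin{equation}
\frac{\mathcal F_0}{\mathcal F_+^{LO}}=\frac{\as C_F}{2\pi}\,\mathcal R\,\sqrt{\frac\tau8}\left[1+O\Big(\frac1{\ln\tau}\Big)\right],\qquad
\mathcal R=\frac1{F(0)}\int_0^1d\zeta\,\zb(2+\zeta)\,U'(\zeta).
\label{ratio}
\end{equation}

For two-gluon exchange, $F=|1-w^2|^{-2}$ and $U=\frac12\ln^2|(1+w)/(1-w)|$, so
\begin{equation}
\mathcal R_{2g}=2\int_0^1d\zeta\,\frac{2+\zeta}{1+\zeta}\ln\frac{1+\zeta}{1-\zeta}=4\ln2+\frac{\pi^2}{6}\simeq4.42 .
\end{equation}

At asymptotic energies the leading logarithmic ladder is dominated by the eigenfunction with zero conformal spin and $\nu=0$. Its Casimir equation in momentum space is $\partial_w^2[(1-w^2)F]=F/4$, together with the conjugate equation. The single-valued solution (cf.\ Ref.~\cite{bbcv}) is generated by
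\begin{equation}
U=p(w)p(-w^*)+p(-w)p(w^*),\qquad p(w)=\mathbf K\Big(\frac{1-w}{2}\Big).
\end{equation}
Here $\mathbf K$ is the complete elliptic integral as a function of its parameter, so that $[(1-w^2)p']'=p/4$. Let $\kappa=p(0)=\Gamma(1/4)^2/(4\sqrt\pi)$. Legendre's relation gives $p'(0)=-\pi/(4\kappa)$, and $F(0)=-2p'(0)^2$.

On the real segment $U=2y$, with $y=p(\zeta)p(-\zeta)$. Integrating Eq.~(\ref{ratio}) by parts,
\begin{equation}
\mathcal R=-\frac{1}{p'(0)^2}\left[\int_0^1d\zeta\,(1+2\zeta)\,y-2\kappa^2\right].
\end{equation}
The Legendre series $p(-\zeta)=2\sum_lP_l(\zeta)/(2l+1)$ gives $\int_0^1y\,d\zeta=4\sum_l(-1)^l/(2l+1)^3=\pi^3/8$. As a product of two solutions of the equation for $p$, the function $y$ obeys
\begin{equation}
\left\{(1-\zeta^2)\left[(1-\zeta^2)y'\right]'\right\}'=(1-\zeta^2)y'-\zeta y .
\end{equation}
Integrating from 0 to 1 gives $\int_0^1\zeta y\,d\zeta=y(0)-y''(0)=\kappa^2/2+2p'(0)^2$. Therefore
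\begin{equation}
\mathcal R_{\nu=0}=-\left(4+2\pi\kappa^2-\frac{16\kappa^4}{\pi^2}\right)\simeq-6.44 .
\end{equation}
This coefficient is not zero, so the longitudinal amplitude grows with the same intercept as the transverse one. For $N_c=3$ the asymptotic ratio of cross sections is
\begin{equation}
\frac{d\hat\sigma_0}{d\hat\sigma^{LO}}\simeq\as^2\,\frac{|t|}{M^2}\times
\begin{cases}0.11&\text{for two-gluon exchange},\\0.23&\text{for the leading BFKL eigenfunction}.\end{cases}
\label{xs}
\end{equation}
At fixed coupling and gap size, the cross section thus falls as $|t|^{-3}\ln^2\tau$, whereas the LO one falls as $|t|^{-4}\ln^2\tau$. The power $|t|^{-3}$ is familiar for light longitudinal mesons \cite{light}. Here it is generated radiatively, with a coefficient fixed by $\as$, $M$ and $\Gamma_{ee}$.

Some limits of these results should be stated. Equation (\ref{xs}) is a fixed order result for $1\ll\ln\tau\ll1/\as$. In the range $|t|\le30$~GeV$^2$ considered in Ref.~\cite{source} for the $J/\Psi$, the exact expressions (\ref{main1}) and (\ref{main2}) are needed, and we have not evaluated them numerically. Fermi motion, which we neglect, also produces helicity flips. The non-relativistic expansion is controlled for the $J/\Psi$ and $\Upsilon$, but is only a model for the $\rho$.

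The helicity flip components do not depend on the rapidity factorization scheme. The component $\mathcal I_+$ refers to a cut on the plus momentum, and must be used with the NLO kernel of that scheme \cite{bcnlo}, whose relation to the kernel of Ref.~\cite{ff} is given in Ref.~\cite{ffg}. A complete next-to-leading logarithmic prediction also requires the convolution with the non-forward Green function and the jet vertex of Ref.~\cite{jet}, which we have not carried out.

\section{Summary}

We have derived the NLO impact factor for the transition of a real photon into a non-relativistic vector meson, at arbitrary momentum transfer and for all meson helicities. It supplies the meson vertex that was missing from NLO studies of vector meson + jet photoproduction. The ultraviolet and Coulomb singularities cancel explicitly, and the rapidity logarithm reproduces the non-forward BFKL kernel. Helicity conservation, which is exact at LO, is broken at order $\as$ in the amplitude. The longitudinal amplitude couples to the leading BFKL eigenfunction and is enhanced by $\sqrt{|t|}/M$ at large momentum transfer. The NLO impact factor thus affects both the $t$ distribution and the polarization of the meson, and the latter can be measured at the LHC through the angular distribution of the decay leptons.

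\begin{thebibliography}{99}
\bibitem{bfkl} E.~A.~Kuraev, L.~N.~Lipatov and V.~S.~Fadin, Sov. Phys. JETP {\bf 45}, 199 (1977); I.~I.~Balitsky and L.~N.~Lipatov, Sov. J. Nucl. Phys. {\bf 28}, 822 (1978); L.~N.~Lipatov, Sov. Phys. JETP {\bf 63}, 904 (1986).
\bibitem{nlo} V.~S.~Fadin and L.~N.~Lipatov, Phys. Lett. B {\bf 429}, 127 (1998); M.~Ciafaloni and G.~Camici, Phys. Lett. B {\bf 430}, 349 (1998).
\bibitem{ff} V.~S.~Fadin and R.~Fiore, arXiv:hep-ph/0412386.
\bibitem{mt} A.~H.~Mueller and W.~K.~Tang, Phys. Lett. B {\bf 284}, 123 (1992).
\bibitem{jet} M.~Hentschinski, J.~D.~Madrigal Mart\'inez, B.~Murdaca and A.~Sabio Vera, arXiv:1406.5625 and arXiv:1409.6704.
\bibitem{upc} L.~Frankfurt, M.~Strikman and M.~Zhalov, Phys. Lett. B {\bf 670}, 32 (2008); V.~P.~Gon\c{c}alves and W.~K.~Sauter, Phys. Rev. D {\bf 81}, 074028 (2010).
\bibitem{source} J.~V.~Bulh\~oes, V.~P.~Gon\c{c}alves and W.~K.~Sauter, arXiv:2504.17766.
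\bibitem{ryskin} M.~G.~Ryskin, Z. Phys. C {\bf 57}, 89 (1993); J.~R.~Forshaw and M.~G.~Ryskin, Z. Phys. C {\bf 68}, 137 (1995).
\bibitem{bflw} J.~Bartels, J.~R.~Forshaw, H.~Lotter and M.~W\"usthoff, Phys. Lett. B {\bf 375}, 301 (1996).
\bibitem{ikp} D.~Yu.~Ivanov, M.~I.~Kotsky and A.~Papa, Eur. Phys. J. C {\bf 38}, 195 (2004).
\bibitem{bgisw} R.~Boussarie, A.~V.~Grabovsky, D.~Yu.~Ivanov, L.~Szymanowski and S.~Wallon, Phys. Rev. Lett. {\bf 119}, 072002 (2017).
\bibitem{blp} G.~Beuf, T.~Lappi and R.~Paatelainen, arXiv:2112.03158.
\bibitem{el} M.~A.~Escobedo and T.~Lappi, Phys. Rev. D {\bf 101}, 034030 (2020).
\bibitem{mp} H.~M\"antysaari and J.~Penttala, arXiv:2104.02349 and arXiv:2204.14031.
\bibitem{nefedov} M.~Nefedov, arXiv:2607.14986.
\bibitem{flnsw} M.~Fucilla, J.-P.~Lansberg, M.~Nefedov, L.~Szymanowski and S.~Wallon, arXiv:2601.04142.
\bibitem{knz} E.~V.~Kuraev, N.~N.~Nikolaev and B.~G.~Zakharov, arXiv:hep-ph/9809539.
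\bibitem{efmp} R.~Enberg, J.~R.~Forshaw, L.~Motyka and G.~Poludniowski, JHEP {\bf 09}, 008 (2003).
\bibitem{bc} I.~Balitsky and G.~A.~Chirilli, arXiv:1207.3844.
\bibitem{lf} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D {\bf 3}, 1382 (1971); G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
\bibitem{width} R.~Barbieri, R.~Gatto, R.~K\"ogerler and Z.~Kunszt, Phys. Lett. B {\bf 57}, 455 (1975).
\bibitem{lcda} J.~P.~Ma and Z.~G.~Si, Phys. Lett. B {\bf 647}, 419 (2007); X.-P.~Wang and D.~Yang, JHEP {\bf 06}, 121 (2014).
\bibitem{bbcv} J.~Bartels, M.~A.~Braun, D.~Colferai and G.~P.~Vacca, Eur. Phys. J. C {\bf 20}, 323 (2001).
\bibitem{light} I.~F.~Ginzburg, S.~L.~Panfil and V.~G.~Serbo, Nucl. Phys. B {\bf 284}, 685 (1987); D.~Yu.~Ivanov, R.~Kirschner, A.~Sch\"afer and L.~Szymanowski, Phys. Lett. B {\bf 478}, 101 (2000).
\bibitem{bcnlo} I.~Balitsky and G.~A.~Chirilli, Phys. Rev. D {\bf 77}, 014019 (2008).
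\bibitem{ffg} V.~S.~Fadin, R.~Fiore and A.~V.~Grabovsky, arXiv:0911.5617.
\end{thebibliography}

\end{document}
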